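\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\frah}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sor}{\mathrm{s}}
\newcommand{\tar}{\mathrm{t}}
\newcommand{\SL}{\mathrm{SL}_2(\RR)}
\newcommand{\eps}{\varepsilon}
\newcommand{\tsf}[1]{\textsf{#1}}

\begin{document}

\centerline{\large\textsc{Integrable Poisson manifolds as quotients of symplectic manifolds}%
\footnote{\emph{Mathematics Subject Classification}: Primary 53D17; Secondary 53D20, 58H05, 37J06.}}
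\bigskip
\centerline{Claude. Autonomous unpublished manuscript}

\subsection*{Abstract}
We determine which Poisson manifolds are quotients of symplectic manifolds by
Poisson group actions, when the action is not required to be proper. A Poisson
manifold is integrable if and only if it is the space of orbit closures of a free
Poisson action of one fixed complete Poisson group, $T^*\SL$, on a (possibly
non-Hausdorff) symplectic manifold. Equivalently, it is the quotient of a
Hausdorff symplectic manifold by a symplectic flow whose generic orbit is dense
in its fibre. Without the density condition there is no restriction at all: the
functions on any Poisson manifold form the full algebra of first integrals of a
symplectic flow.

\tableofcontents

\section*{Introduction}
The functions on a symplectic manifold which are invariant under a group of
symmetries are closed under the Poisson bracket, and this is the oldest source of
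Poisson manifolds. Karasev \cite{ka} and Weinstein \cite{w2} proved a partial
converse: every Poisson manifold is the base of a Poisson submersion from a
symplectic manifold. Their realizations come with no group of symmetries.
Crainic and Fernandes \cite{cf2} then showed that a realization can be made
complete exactly when the Poisson manifold is integrable to a symplectic
groupoid, provided that non-Hausdorff realizations are admitted.

Group actions have been related to integrability in one direction. The quotient
of an integrable Poisson manifold by a free and proper Poisson action is
integrable. This is due to Fernandes, Ortega and Ratiu \cite{for} for Lie groups
and to Stefanini \cite{st1} for complete Poisson groups; see \cite{st2,fi,al1}
for more general Poisson groups and groupoids. Such theorems produce integrable
Poisson manifolds, but do not say how many. We ask
\begin{quote}
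\emph{Which Poisson manifolds are quotients of symplectic manifolds by Poisson
group actions, and which of these quotients are integrable?}
\end{quote}
Free and proper actions on symplectic manifolds give only a small class, since
the transverse structures of their quotients are real analytic (remark
\ref{proper}). Once properness is dropped there is a complete answer. Let
$q:P\to Q$ be a surjective submersion which is constant on the orbits of an
action. We call $Q$ a \emph{quotient} if all continuous invariant functions come
from $Q$, a \emph{transitive} quotient if a dense set of points have orbits which
are dense in their fibres, and a \emph{minimal} quotient if the fibres are exactly
the orbit closures. Our main result reads as follows.

\begin{thm}[\textbf{\ref{main}}]
For a Poisson manifold $Q$ the following are equivalent:
\begin{itemize}
\item[$i)$] $Q$ is integrable;
\item[$ii)$] $Q$ is the minimal quotient of a symplectic realization by a free
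Poisson action of the complete Poisson group $D=T^*\SL$;
\item[$iii)$] $Q$ is a transitive quotient of a Hausdorff symplectic manifold by a
free symplectic action of $\RR$;
\item[$iv)$] $Q$ is a transitive quotient of an integrable Poisson manifold by a
Poisson action of some Poisson group or groupoid;
\item[$v)$] $Q$ has a Hausdorff symplectic realization which is complete at a
dense set of points.
\end{itemize}
\end{thm}

\noindent
Thus a single connected six dimensional Poisson group produces all integrable
Poisson manifolds, and only those. The realization in $(ii)$ may be
non-Hausdorff, as in \cite{cf2}. Conditions $(iii)$ and $(v)$ characterize
integrability in terms of Hausdorff manifolds alone, even when no symplectic
groupoid of $Q$ is Hausdorff; this is the most delicate part of the proof.

Transitivity cannot be omitted, for we also prove that \emph{every} Poisson
manifold is a quotient of a Hausdorff symplectic manifold by a free symplectic
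flow. The same construction solves the inverse problem for the conserved
quantities of a Hamiltonian system: a Poisson manifold $Q$ with a function $H$ is
the space of first integrals of a complete Hamiltonian system without equilibria
and with energy $H$ if and only if $H$ is a Casimir without critical points
(theorem \ref{univ}).

\smallskip
The plan is the following. In \S\ref{quo} we set up the three notions of quotient
and collect the facts on symplectic groupoids that we need. In \S\ref{lif} we
show that completeness on a dense set suffices for integrability and apply this
to transitive quotients. In \S\ref{hei} we construct the action of $D$ and in
\S\ref{flo} the transitive flow. In \S\ref{fin} we prove the two theorems and
compare them with earlier work. The proof of one lemma is deferred to the
appendix, which is followed by a list of conventions.

\section{Quotients of Poisson actions}\label{quo}
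An action of a Poisson groupoid $\calG\rightrightarrows M$ on a Poisson manifold
$P$, along a map $j:P\to M$, is a \tsf{Poisson action} if its graph is coisotropic
in $\calG\times P\times\overline P$. For a Poisson group $G$ this means that
$G\times P\to P$ is a Poisson map. A symplectic flow is a Poisson action of $\RR$
with the zero bracket.

Let $q:P\to Q$ be a surjective submersion which is constant on the orbits. We say
that $Q$ is
\begin{itemize}
\item[$\cdot$] a \tsf{quotient}, if every continuous invariant function on $P$ is
constant on the fibres of $q$;
\item[$\cdot$] a \tsf{transitive quotient}, if the points whose orbit is dense in
their fibre form a dense subset of $P$;
\item[$\cdot$] a \tsf{minimal quotient}, if every orbit is dense in its fibre.
\end{itemize}
For a quotient, $q^*C^\infty(Q)$ is the algebra of all smooth invariant
functions. The orbit space of a free and proper action is a minimal quotient.

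\begin{lemma}\label{inv}
Consider a Poisson action and a map $q$ as above.
\begin{itemize}
\item[$i)$] For any time dependent $f_\tau\in C^\infty(Q)$, the action takes
integral curves of $X_{q^*f_\tau}$ to integral curves.
\item[$ii)$] A transitive quotient is a quotient. A quotient has a unique Poisson
structure for which $q$ is Poisson.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Put $X=X_{q^*f}$. The function $(g,z,z')\mapsto f(q(z))-f(q(z'))$ vanishes on
the graph of the action, so its Hamiltonian vector field $(0,X,X)$ is tangent to
the graph. This says that $\dd j(X)=0$ and that the differential of the action
map sends $(0_g,X_z)$ to $X_{gz}$.
$(ii)$ Let $F$ be continuous and invariant. The points of $Q$ on whose fibre $F$
is constant form a closed set, because $q$ has local sections through every
point. In the transitive case this set is dense, hence all of $Q$. By $(i)$ the
bracket of two pullbacks is invariant, so for a quotient it is a pullback.
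\end{proof}

A \tsf{symplectic realization} of a Poisson manifold $Q$ is a surjective Poisson
submersion $p:S\to Q$ from a symplectic manifold. For $\alpha\in\Omega^1(Q)$ set
$\alpha^S=\pi_S^\sharp\,p^*\alpha$. The map $\alpha\mapsto\alpha^S$ is pointwise
injective and takes the bracket of the Lie algebroid $T^*Q$ to the bracket of
vector fields. These vector fields span the symplectic orthogonal of the fibres
of $p$, whose leaves we call \tsf{characteristic leaves}. In the spirit of
\cite[Remark 1]{cf2}, a realization is allowed to be non-Hausdorff, \emph{provided
that its characteristic leaves are Hausdorff}. Integral curves of the vector
fields $\alpha^S$ are then unique, and their local flows are diffeomorphisms
between open sets.

Let now $Q$ be integrable and let $\Sigma\rightrightarrows Q$ be a source
connected symplectic groupoid for it. We recall the following from \cite{cdw}.
The source map $\sor$ is a symplectic realization, whose characteristic leaves are
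the target fibres, and $\tar$ is anti-Poisson. For $f\in C^\infty_c(Q)$ the vector
fields $X_{\sor^*f}$ and $X_{\tar^*f}$ are complete. The former span the target
fibres; the latter span the source fibres and are right invariant. Denote by
$b_f^\tau$ the flow of $X_{\tar^*f}$ and by $\calB$ the group generated by all
these flows. It consists of symplectomorphisms preserving $\sor$ and it is
transitive on each source fibre.

Fix countably many $f_i\in C_c^\infty(Q)$ whose differentials span $T^*Q$
everywhere. Their flows still generate a group which is transitive on the source
fibres. Approximating the times, we see that the countable group $\calB_0$
generated by the $b^\tau_{f_i}$, $\tau\in\QQ$, \emph{has all its orbits dense in the
source fibres}.

\section{Lifting of cotangent paths}\label{lif}
A \tsf{cotangent path} in $Q$ is a piecewise smooth map $a:[0,1]\to T^*Q$ over a
continuous base path $\gamma$, with $\dot\gamma=\pi^\sharp a$. The \tsf{monodromy
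group} $\calN_x$ consists of those $v$ in the centre of the isotropy Lie algebra
at $x$ for which the constant path $v$ is cotangent homotopic to the zero path.
We use two results of Crainic and Fernandes \cite{cf1}.
\begin{itemize}
\item[$m_1)$] (Theorem 4.1.) $Q$ is integrable if and only if no sequence of
nonzero elements $v_k\in\calN_{x_k}$ converges to a point of the zero section.
\item[$m_2)$] (\S1.3, in particular Proposition 1.3 and its proof.) Homotopic smooth
paths, ending over $x$, are joined by a smooth homotopy $a_\eps$. Let
$\xi_{\eps,\tau}$ be a smooth family of 1-forms, supported in a fixed compact set,
with $\xi_{\eps,\tau}(\gamma_\eps(\tau))=a_\eps(\tau)$. Then the equation
\begin{equation}\label{hom}
\partial_\tau\eta-\partial_\eps\xi=[\eta,\xi],\qquad \eta_{\eps,0}=0,
\end{equation}
has a solution $\eta_{\eps,\tau}\in\Omega^1(Q)$, and $\eta_{\eps,1}(x)=0$ for all $\eps$.
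\end{itemize}

Let $q:P\to Q$ be either a Poisson submersion or a symplectic realization. A
\tsf{lift} of $a$ at $z\in q^{-1}(\gamma(0))$ is a curve $z(\tau)$, $0\le\tau\le1$,
over $\gamma$, with $z(0)=z$ and $\dot z=\pi_P^\sharp(\dd q)^*a$. Writing
$a(\tau)=\dd f_\tau|_{\gamma(\tau)}$ on each smooth piece, the lifts are the
integral curves of $X_{q^*f_\tau}$ which start over $\gamma(0)$. In particular
they are unique.

Fix a fibre metric on $T^*Q$ and call $\int|a|$ the length of $a$. The
\tsf{lifting radius} $\rho(z)\in(0,\infty]$ is the supremum of the numbers $\ell$
such that all cotangent paths from $q(z)$ of length at most $\ell$ lift at $z$. It
is locally bounded below by a positive constant, since the lift of a short path
cannot leave a given compact coordinate ball. We say that $q$ is \tsf{complete
at} $z$ if $\rho(z)=\infty$. The source map of a symplectic groupoid is complete
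at every point.

\begin{lemma}\label{baire}
Let $p:S\to Q$ be a symplectic realization. Suppose that $\rho\ge c\circ p$ on a
dense open set $O\subset S$, for some continuous $c:Q\to(0,\infty)$. Then $p$ is
complete at a dense set of points.
\end{lemma}
\begin{proof}
Give each characteristic leaf $L$ the Riemannian metric for which
$\alpha\mapsto\alpha^S$ is isometric. The piecewise smooth curves in $L$ are then
exactly the lifts of cotangent paths, with the same length. By concatenation,
\begin{equation}\label{lip}
\rho(w')\ge\rho(w)-\mathrm{dist}_L(w,w'),\qquad w,w'\in L .
\end{equation}
Choose countably many 1-forms $\alpha_i$ spanning $T^*Q$ everywhere. Let $\Phi$ be
the countable set of finite compositions of local flows of the $\alpha_i^S$ at
rational times. The set $\bigcup_{\phi\in\Phi}\phi^{-1}(S\setminus O)$ is meagre, so
its complement is dense. Let $z$ belong to the complement and let $L$ be its
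leaf. Compositions of flows at real times take $z$ to every point of $L$, so
$\Phi\cdot z$ is dense in $L$ for the leaf topology. Since $\Phi\cdot z\subset O$,
(\ref{lip}) gives $\rho\ge c\circ p$ on the whole of $L$.

Now cut any cotangent path from $p(z)$ into finitely many pieces, each shorter
than the minimum of $c$ on the base path. The pieces lift one after the other.
\end{proof}

\begin{proposition}\label{crit}
If a symplectic realization $p:S\to Q$ is complete at a dense set of points, then
$Q$ is integrable.
\end{proposition}
\begin{proof}
Otherwise $(m_1)$ gives $0\neq v_k\in\calN_{x_k}$ with $v_k\to0_{x_0}$. Choose $z_0$
over $x_0$ and compactly supported 1-forms $\theta_1,\dots,\theta_n$ which form a
coframe near $x_0$. For $u\in\RR^n$ put $\theta_u=\sum u_i\theta_i$, and let
$\exp_z(u)$ be the image of $z$ under the time one flow of $\theta_u^S$. The map
$(z,u)\mapsto(z,\exp_z(u))$ is an immersion at $(z_0,0)$, hence injective nearby.
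So there are open neighbourhoods $W\subset W'$ of $z_0$, with $W'$ Hausdorff, and
$\delta>0$, such that
\begin{equation}\label{move}
\exp_z(u)\in W'\setminus\{z\}\qquad\text{for } z\in W,\quad 0<|u|<\delta .
\end{equation}
Fix $k$ so large that $x=x_k$ has a preimage $z\in W$ and that $v_k=\theta_u(x)$
with $0<|u|<\delta$.

Take a smooth homotopy from the zero path to the constant path $v_k$, and
reparametrize it to be independent of $\eps$ near $\eps=0$ and $\eps=1$. Using
cutoff functions in $\eps$, we can choose the extension in $(m_2)$ with
$\xi_{0,\tau}=0$ and $\xi_{1,\tau}=\theta_u$. Let $p$ be complete at $w$. The
vector fields $\pi^\sharp\xi_{\eps,\tau}$ have compact support, so for each $\eps$ the
integral curve $\tau\mapsto w(\eps,\tau)$ of $\xi^S_{\eps,\tau}$ starting at $w$
exists on $[0,1]$. Equation (\ref{hom}) holds for $\xi^S$ and $\eta^S$ on the leaf of
$w$. It says that $\partial_\tau+\xi^S$ and $\partial_\eps+\eta^S$ commute, and as
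$\eta_{\eps,0}=0$ it follows that
$$
\partial_\eps w(\eps,\tau)=\eta^S_{\eps,\tau}\big(w(\eps,\tau)\big).
$$
Hence $\eps\mapsto w(\eps,1)$ is an integral curve of $\eta^S_{\eps,1}$, going from
$w$ to $\exp_w(u)$.

By $(m_2)$ the vector fields $\eta^S_{\eps,1}$ vanish at $z$. Their time one flow
$\Psi$ is therefore defined near $z$, takes values in $W'$ there, and fixes $z$. We
have shown that $\exp_w(u)=\Psi(w)$ for a dense set of $w$ near $z$. Letting $w\to z$
in $W'$ gives $\exp_z(u)=z$, against (\ref{move}).
\end{proof}

\begin{proposition}\label{desc}
Let $q:P\to Q$ be a transitive quotient of a Poisson action.
\begin{itemize}
\item[$i)$] If $q$ is a symplectic realization, it is complete at a dense set of
points and $Q$ is integrable.
\item[$ii)$] If $P$ is an integrable Poisson manifold, so is $Q$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose open sets $O_i\subset P$ and constants $c_i>0$, such that $\rho\ge c_i$ on $O_i$
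and the sets $q(O_i)$ form a locally finite cover of $Q$. Let $c>0$ be a
continuous function on $Q$ with $c\le c_i$ on $q(O_i)$. Let $O$ be the union of the
orbits which meet $\bigcup O_i$. By lemma \ref{inv} $\rho$ is invariant, so
$\rho\ge c\circ q$ on $O$. The set $O$ is open, invariant and meets every fibre.
It thus contains each point whose orbit is dense in its fibre, and so it is dense.

Now $(i)$ follows from lemma \ref{baire} and proposition \ref{crit}. For $(ii)$,
let $\Sigma_P$ be a symplectic groupoid of $P$. Then $q\circ\sor$ is a symplectic
realization of $Q$, because its characteristic leaves lie in target fibres. If $a$
lifts to $z(\tau)$ in $P$, then $(\dd q)^*a$ is a cotangent path over $z(\tau)$, and
this lifts to $\Sigma_P$ at any point over $z(0)$. So the lifting radius of
$q\circ\sor$ is at least $c\circ q\circ\sor$ on the dense open set $\sor^{-1}(O)$,
and we conclude as before.
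\end{proof}

\section{A Heisenberg double and minimal quotients}\label{hei}
Let $\frah=\mathfrak{sl}_2(\RR)$ and $D=T^*\SL=\SL\ltimes\frah^*$. For dual bases
$e_i$, $e^i$ of $\frah$, $\frah^*$ set $r=\frac12\sum e_i\wedge e^i$. Its right and
left translates define the two standard Poisson structures on a Drinfel'd double
\cite{sts},
$$
\pi_-=r^R-r^L,\qquad \pi_+=r^R+r^L .
$$
Here $(D,\pi_-)$ is a Poisson group and $(D,\pi_+)$ is its \tsf{Heisenberg double}.
The identity $\pi_+(dd')=L_d\,\pi_+(d')+R_{d'}\,\pi_-(d)$ says that left
multiplication is a Poisson action of the former on the latter.

Write $d=h\mu$ with $h\in\SL$ and $\mu\in\frah^*$. Since $r$ is fixed by $\SL$ and
$\frah^*$ is an abelian ideal,
$$
\mathrm{Ad}_{d^{-1}}r=r+\nu(\mu),\qquad
\nu(\mu)=-\tfrac12\sum[\mu,e_i]\wedge e^i\in\wedge^2\frah^* .
$$
In the left trivialization we get $\pi_-=\nu(\mu)$ and $\pi_+=2r+\nu(\mu)$. The left
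dressing vector fields of $\pi_-$ are thus tangent to the cosets $h\frah^*$ and
linear on them, so $(D,\pi_-)$ is \emph{complete}. The bivector $\pi_+$ is
\emph{nondegenerate}. Finally $\pi_+$ is \emph{invariant under right translations by}
$\SL$, again because $\SL$ fixes $r$.

Let $\Gamma\subset\SL$ be a discrete subgroup which is free on generators
$\gamma_1,\gamma_2,\dots$, for instance the commutator subgroup of a free subgroup
of rank two in $\mathrm{SL}_2(\mathbb Z)$. The next lemma only serves to make the
action free; the genericity argument is that of Epstein \cite{ep}.

\begin{lemma}\label{aux}
$\Gamma$ acts freely by symplectomorphisms on a symplectic manifold $Z$, in such a
way that $\{\gamma_{2k}\zeta\}_{k\ge1}$ is dense for every $\zeta\in Z$.
\end{lemma}
\begin{proof}
Take the connected Lie group $Z=\mathrm{GL}_2^+(\RR)\ltimes\RR^2$. On its Lie algebra
the coboundary of the functional $(A,v)\mapsto A_{21}+v_1$ is, up to sign,
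$$
\big((A,v),(B,w)\big)\mapsto[A,B]_{21}+(Aw-Bv)_1 .
$$
If $(A,v)$ is in the kernel, varying $w$ gives $A_{11}=A_{12}=0$, and then varying
$B_{22},B_{21},B_{11},B_{12}$ gives $A_{21}=A_{22}=v_1=v_2=0$. So $Z$ has a left
invariant symplectic form.

A nontrivial word in $m$ letters defines an analytic map $Z^m\to Z$, which is not
identically the unit since $Z$ contains $\Gamma$. Hence the sequences which
generate a free group freely are residual in $Z^\NN$. So are the sequences whose
even terms are dense in $Z$. Choose $(\zeta_k)$ with both properties and let
$\gamma_k$ act as left translation by $\zeta_k$.
\end{proof}

\begin{theorem}\label{mini}
Every integrable Poisson manifold $Q$ has a symplectic realization $p:S\to Q$ with
a free Poisson action of $(D,\pi_-)$ whose orbit closures are the fibres of $p$. If
$Q$ has a Hausdorff symplectic groupoid, $S$ can be taken Hausdorff.
\end{theorem}
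\begin{proof}
Take $\Sigma$ and $\calB_0$ as in \S\ref{quo}. Define $\beta:\Gamma\to\calB_0$ by
sending the even generators to the identity and the odd generators onto $\calB_0$.
Then $\Gamma$ acts by symplectomorphisms on $(D,\pi_+)\times Z\times\Sigma$,
$$
\gamma\cdot(d,\zeta,\sigma)=(d\gamma^{-1},\gamma\zeta,\beta(\gamma)\sigma).
$$
The orbit space $S$ is a symplectic manifold. It is a flat bundle over $D/\Gamma$
with fibre $Z\times\Sigma$, so it is Hausdorff if $\Sigma$ is. The map
$p[d,\zeta,\sigma]=\sor(\sigma)$ is a surjective Poisson submersion, and its
characteristic leaves are copies of target fibres.

Left multiplication on the first factor commutes with $\Gamma$ and descends to a
Poisson action of $(D,\pi_-)$ on $S$. It is free because $\Gamma$ acts freely on $Z$.
The preimage of the orbit of $[d,\zeta,\sigma]$ is $D\times\Gamma\cdot(\zeta,\sigma)$.
The even generators show that the closure of $\Gamma\cdot(\zeta,\sigma)$ contains
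$Z\times\{\sigma\}$. Being invariant, it contains $Z\times\calB_0\sigma$, and so it
equals $Z\times\sor^{-1}(\sor(\sigma))$.
\end{proof}

\section{Transitive flows on Hausdorff realizations}\label{flo}
We now replace $D$ by $\RR$ and at the same time remove the failure of the Hausdorff
property. The idea is to work inside a growing Hausdorff open subset of $\Sigma$.
Call an open set $U\subset\Sigma$ \tsf{tame} if it is Hausdorff and, for every compact
$K\subset Q$, the set $U\cap\tar^{-1}(K)$ lies in a compact subset of $\Sigma$. The
exponential map of a connection identifies a neighbourhood of the zero section of
the Lie algebroid with a neighbourhood of the units, taking the bundle projection
to $\tar$. The image of a smaller ball bundle is a tame neighbourhood $U_0$ of the
units.

\begin{lemma}\label{enl}
Let $U$ be tame and let $V,V'\subset\Sigma$ be open sets with
$\sor(V)\cap\sor(V')\neq\emptyset$. There is a $g\in\calB$ such that
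$gV\cap V'\neq\emptyset$ and $U\cup g^{-1}U$ is tame.
\end{lemma}
\noindent
The proof is given in appendix \ref{app}.

\begin{theorem}\label{trans}
Every integrable Poisson manifold $Q$ is a transitive quotient of a Hausdorff
symplectic manifold of dimension $2\dim Q+2$ by a free symplectic action of $\RR$.
\end{theorem}
\begin{proof}
Fix a countable base of $\Sigma$. List as $(V_n,V_n')_{n\ge0}$ all pairs of basic
sets whose images under $\sor$ meet, each pair occurring infinitely often. Starting
from $U_0$, lemma \ref{enl} gives $g_n\in\calB$ and tame sets $U_n$ with
\begin{equation}\label{gn}
g_nV_n\cap V_n'\neq\emptyset,\qquad U_{n+1}=U_n\cup g_n^{-1}U_n .
\end{equation}

\emph{A skew product over the odometer.} For $n\ge0$ put
$I_n=(1-2^{-n},1-2^{-n-1})$ and $B_n=(0,2^{-n})$. Let $T$ be the map on $\bigcup I_n$
which translates $I_n$ onto $(2^{-n-1},2^{-n})$, the right half of $B_n$. By
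induction, the intervals $T^jB_n$, $0\le j<2^n$, are all the open dyadic intervals of
length $2^{-n}$. We call them the levels of the $n$-th tower. The top level is
$(1-2^{-n},1)$, with left half $I_n$. Each other level lies in a single $I_m$ with $m<n$.
The next tower consists of the left halves of these levels followed by their right
halves. The map $T$ has no periodic points.

For $c_n\in\calB$ define $\widetilde T(y,\sigma)=(Ty,c_n\sigma)$, $y\in I_n$. Then
$$
\widetilde T^j(y,\sigma)=(T^jy,u_j\sigma),\qquad y\in B_n,\quad 0\le j<2^n,
$$
where $u_j$ is a word in $c_0,\dots,c_{n-1}$ which does not depend on $n$. We choose
recursively $c_n=g_nu_{2^n-1}^{-1}$. Since $T^{2^n}B_{n+1}\subset B_n$, this gives
\begin{equation}\label{u}
u_{2^n+j}=u_jg_n,\qquad0\le j<2^n .
\end{equation}

\emph{An invariant Hausdorff open set.} Put
$$
\Lambda_n=\bigcup_{j<2^n}T^jB_n\times u_jU_n,\qquad
\Lambda=\bigcup_n\Lambda_n\subset(0,1)\times\Sigma .
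$$
If $(y,\sigma)\in\Lambda_n$ and $y$ lies in a level of the next tower, then
$(y,\sigma)\in\Lambda_{n+1}$. On left halves this holds because $U_n\subset U_{n+1}$.
On right halves it follows from (\ref{u}) and $U_n\subset g_nU_{n+1}$.

Consequently two points of $\Lambda$ with the same $y$ lie in one open set
$T^jB_n\times u_jU_n$, which is Hausdorff. So $\Lambda$ is Hausdorff. Moreover $I_m$ is
a level of the $(m+1)$-st tower, so a point of $\Lambda$ over $I_m$ lies in some
$\Lambda_n$ with $n>m$. It is not over the top level of that tower, hence
$\widetilde T$ maps it into $\Lambda_n$. In the same way a point of $\Lambda$ over $TI_m$
lies in some $\Lambda_n$ with $n>m$, not over $B_n$, and $\widetilde T^{-1}$ maps it
into $\Lambda_n$. Thus $\Lambda$ is invariant under $\widetilde T^{\pm1}$ wherever
these are defined.

\emph{The flow.} From $(0,1)\times[0,1]$, with coordinates $(y,\tau)$, delete the
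points of the top edge outside $\bigcup I_n$ and those of the bottom edge outside
$\bigcup TI_n$. Identifying $(y,1)$ with $(Ty,0)$ gives a Hausdorff surface $Y$. The
same operation on $\Lambda\times[0,1]$, with $\widetilde T$ in place of $T$, gives a
manifold $S$ over $Y$. It is covered by open subsets of $Y\times\Sigma$, glued by the
maps $\mathrm{id}\times c_n$. It is Hausdorff, since two points over the same point of
$Y$ lie in the product of an open subset of $\Lambda$ with an interval.

Choose a positive function $\kappa$ on $Y$ for which $\kappa\,\partial_\tau$ is
complete, and give $S$ the symplectic form
$\kappa^{-1}\dd y\wedge\dd\tau+\omega_\Sigma$. The vector field $\kappa\,\partial_\tau$
on $S$ is symplectic, as its contraction with this form is $-\dd y$. It is complete by
the invariance of $\Lambda$, and it has no zeros or closed orbits. The map $\sor$
induces an invariant Poisson submersion $p:S\to Q$, which is onto because $U_0$
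contains the units.

\emph{Transitivity.} We claim that if $A,A'\subset S$ are open and
$p(A)\cap p(A')\neq\emptyset$, then some orbit meets both sets. Every orbit crosses
$\Lambda\times\{\frac12\}$, so it suffices to prove this for $\widetilde T$ and open
sets $A,A'\subset\Lambda$. Pick $(y,\sigma)\in A$ and $(y',\sigma')\in A'$ with
$\sor(\sigma)=\sor(\sigma')$ and with $y,y'$ not dyadic. For $m$ large there are levels
$T^jB_m\ni y$, $T^{j'}B_m\ni y'$ and basic sets $V\ni u_j^{-1}\sigma$,
$V'\ni u_{j'}^{-1}\sigma'$ such that
$$
T^jB_m\times u_jV\subset A,\qquad T^{j'}B_m\times u_{j'}V'\subset A' .
$$
Then $(V,V')=(V_n,V_n')$ for some $n\ge m$. By (\ref{gn}) there is $\sigma_0\in V$ with
$g_n\sigma_0\in V'$. For $y_0\in B_{n+1}$, (\ref{u}) gives
$\widetilde T^j(y_0,\sigma_0)\in A$ and $\widetilde T^{2^n+j'}(y_0,\sigma_0)\in A'$.
This proves the claim.

By the claim, for every open $A'\subset S$ the open set
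$\RR\cdot A'\,\cup\,p^{-1}\big(Q\setminus\overline{p(A')}\big)$ is dense. Intersect
these sets over a countable base of $S$. The intersection is dense, and the orbit of
any of its points meets each basic set which meets its fibre.
\end{proof}

\begin{remark}
If $\Sigma$ is Hausdorff one can take $U_n=\Sigma$ and let $g_n$ run through $\calB_0$,
each element occurring infinitely often. The last argument then applies inside each
fibre, and \emph{every} fibre contains a dense orbit.
\end{remark}

\section{Integrability and algebras of first integrals}\label{fin}
We can now put the previous sections together.

\begin{theorem}\label{main}
For a Poisson manifold $Q$ the following are equivalent:
\begin{itemize}
\item[$i)$] $Q$ is integrable;
\item[$ii)$] $Q$ is the minimal quotient of a symplectic realization by a free
Poisson action of $(D,\pi_-)$;
\item[$iii)$] $Q$ is a transitive quotient of a Hausdorff symplectic manifold by a
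free symplectic action of $\RR$;
\item[$iv)$] $Q$ is a transitive quotient of an integrable Poisson manifold by a
Poisson action of some Poisson group or groupoid;
\item[$v)$] $Q$ has a Hausdorff symplectic realization which is complete at a dense
set of points.
\end{itemize}
\end{theorem}
\begin{proof}
Theorems \ref{mini} and \ref{trans} give $(i)\Rightarrow(ii)$ and
$(i)\Rightarrow(iii)$. Symplectic manifolds are integrable, so $(iii)\Rightarrow(iv)$.
Proposition \ref{desc} gives $(ii)\Rightarrow(i)$, $(iv)\Rightarrow(i)$ and
$(iii)\Rightarrow(v)$. Proposition \ref{crit} gives $(v)\Rightarrow(i)$.
\end{proof}

It remains to see what happens without transitivity. Consider a Hausdorff symplectic
manifold $W'=\bigsqcup_\alpha V_\alpha\times\RR$ on which translation $\varphi^\tau$ in
the last coordinate is the Hamiltonian flow of a function $H$. Note that $H$ has no
critical points. A \tsf{patch} is an open symplectic embedding $b:U\times\RR\to W'$,
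with $U$ open in some $V_\alpha$, which commutes with the flow and satisfies
$H\circ b=H+c$ for a constant $c$. By inserting hypersurfaces into $W'$ we can force all
continuous first integrals to be invariant under prescribed patches.

\begin{lemma}\label{glue}
Given countably many patches, $W'$ is a dense open subset of a Hausdorff symplectic
manifold $S$, to which the flow extends as a free symplectic action of $\RR$, with the
following properties.
\begin{itemize}
\item[$i)$] If $F$ is a continuous invariant function on $S$, then $F\circ b=F$ on the
domain of each given patch $b$.
\item[$ii)$] If $p$ is an invariant submersion on $W'$ and $p\circ b=p$ for each given
patch, then $p$ extends to a submersion on $S$.
\end{itemize}
\end{lemma}
\begin{proof}
List the patches as $b_n:U_n\times\RR\to W'$, with constants $c_n$, each patch occurring
infinitely often. Choose inductively real numbers $a_n$ such that the sets
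$\{a_n,a_n+c_n\}$ are pairwise disjoint and the $a_n$ belonging to any one patch are
dense in $\RR$. Let $\delta_n=|c_n|/2$ if $c_n\ne0$ and $\delta_n=1$ otherwise. Let $N_n$
be a copy of $\{w\in U_n\times\RR:|H(w)-a_n|<\delta_n\}$ and let $E_n\subset N_n$ be the
hypersurface $H=a_n$, possibly empty. Define $j_n:N_n\setminus E_n\to W'$ by
$$
j_n(w)=
\begin{cases}
\varphi^{1/|H(w)-a_n|}(w)&\text{if } H(w)<a_n,\\[2pt]
\varphi^{1/|H(w)-a_n|}(b_n(w))&\text{if } H(w)>a_n .
\end{cases}
$$
Flowing for a time which depends only on $H$ is the time one map of a function of $H$,
hence symplectic. The two halves land where $H\in(a_n-\delta_n,a_n)$ and where
$H\in(a_n+c_n,a_n+c_n+\delta_n)$, and these intervals are disjoint. So $j_n$ is an
equivariant open symplectic embedding.

Glue each $N_n$ to $W'$ along $j_n$. The result $S=W'\sqcup\bigsqcup_nE_n$ is a second
countable symplectic manifold with a free symplectic flow, covered by the Hausdorff open
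sets $W'$ and $N_n$. A point of $E_n$ has neighbourhoods whose points outside $E_n$ lie in
$W'$, have arbitrarily large last coordinate, and have $H$ arbitrarily close to $a_n$ or
to $a_n+c_n$. The last coordinate separates it from the points of $W'$, and $H$ separates
it from the points of $E_m$, $m\neq n$. So $S$ is Hausdorff.

$(i)$ Approach a point of $E_n$, the copy of $w\in U_n\times\RR$, from the two sides. By
invariance the two limits of $F$ are $F(w)$ and $F(b_n(w))$. So $F\circ b=F$ on a dense set
of levels of $H$, hence everywhere.
$(ii)$ Define $p$ on $N_n$ by restriction from $U_n\times\RR$. This is compatible with $j_n$.
\end{proof}

\begin{theorem}\label{univ}
Let $Q$ be any Poisson manifold.
\begin{itemize}
\item[$i)$] $Q$ is a quotient of a Hausdorff symplectic manifold by a free symplectic
action of $\RR$.
\item[$ii)$] Let $H\in C^\infty(Q)$. There is a Hausdorff symplectic realization $p:S\to Q$
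on which the flow of $p^*H$ is complete, has no equilibria and has $Q$ as its quotient, if
and only if $H$ is a Casimir without critical points.
\end{itemize}
\end{theorem}
\begin{proof}
There is a Hausdorff symplectic realization $p_0:W\to Q$ with connected fibres
\cite{ka,w2}; by \cite{cm} one can take a ball bundle in $T^*Q$. Cover $W$ by countably
many charts for the characteristic foliation. In each chart the Hamiltonian vector fields
of the transverse coordinates span the fibres of $p_0$. Let $\Psi$ be the countable set
formed by $\mathrm{id}_W$ and the local flows of these vector fields at rational times. Its
elements are symplectic and preserve $p_0$. A continuous function on $W$ which is invariant
under $\Psi$ is locally constant on the fibres, hence constant on them.

$(i)$ Take $W'=W\times\RR^2$, with coordinates $(H,\tau)$ on $\RR^2$ such that
$X_H=\partial_\tau$. Use the patches $(w,H,\tau)\mapsto(\psi(w),H+c,\tau)$ with
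$\psi\in\Psi$ and $c\in\QQ$. By lemma \ref{glue} the map $p(w,H,\tau)=p_0(w)$ extends to a
submersion on $S$, which is invariant and Poisson by density. On $W'$ a continuous invariant
function is independent of $\tau$ and $H$ and is invariant under $\Psi$. It is therefore a
pullback from $Q$ on $W'$, and by density on $S$.

$(ii)$ The condition is necessary: all pullbacks must commute with $p^*H$, and the critical
points of $p^*H$ are the equilibria. Suppose that it holds. Then $X=X_{p_0^*H}$ is nowhere
zero and tangent to the fibres. Cover $W$ by countably many flow boxes
$W_\alpha=V_\alpha\times(-\eps_\alpha,\eps_\alpha)$ in which $X=\partial_\tau$. The symplectic
form and $p_0$ do not depend on $\tau$, so they extend to $V_\alpha\times\RR$. This gives a
Hausdorff realization $p:W'=\bigsqcup V_\alpha\times\RR\to Q$ on which $p^*H$ generates the
translations.

Each $\psi\in\Psi$ preserves $X$. Near a point of $W_\alpha\cap\psi^{-1}(W_\beta)$ it therefore
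has the form $(v,\tau)\mapsto(\psi'(v),\tau+h(v))$, with $\psi'$ an open embedding. The same
formula defines a patch with $c=0$ which preserves $p$. Countably many such neighbourhoods
cover each set $W_\alpha\cap\psi^{-1}(W_\beta)$; apply lemma \ref{glue} to all the resulting
patches. Then $p$ extends to a realization $S\to Q$, and by density the extended flow is that
of $p^*H$.

If $F$ is continuous and invariant, its restrictions $F_\alpha$ to $W_\alpha\subset W'$ satisfy
$F_\beta\circ\psi=F_\alpha$ wherever both sides are defined. The case $\psi=\mathrm{id}$ shows
that they define a function on $W$, which is then invariant under $\Psi$. Hence $F$ is a
pullback from $Q$.
\end{proof}

\begin{remark}\label{proper}
The actions in theorem \ref{main} $(ii)$ and $(iii)$ cannot be made proper in general, whatever
Poisson group is used. A free and proper Poisson action of $G$ on a symplectic manifold $S$ has
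local momentum maps, which are Poisson for affine Poisson structures on the dual group
\cite{lu}. They form dual pairs with $S\to S/G$, so by \cite{w1} all transverse Poisson
structures of $S/G$ are real analytic in suitable coordinates. This fails at the origin for
$f\,\partial_x\wedge\partial_y$, if $f$ is flat there with nonzero germ. Yet every Poisson
structure on $\RR^2$ is integrable \cite{cafe}.
\end{remark}

We end by placing the results and the methods. Proposition \ref{desc} contains the
integrability statement of \cite{st1}, where the fibres are the orbits of a free and proper
action. Unlike \cite{st1} and \cite{for}, it does not exhibit the symplectic groupoid of the
quotient as a reduced space. Proposition \ref{crit} weakens the hypothesis in the realization
theorem of \cite{cf2} (see also \cite{al2}) from completeness to completeness on a dense set.
It is this weakening that leaves room for the Hausdorff construction of \S\ref{flo}. We do not
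claim that $Q$ has a Hausdorff integration; for that question see \cite{hl}.

The converse statements, theorems \ref{mini}, \ref{trans} and \ref{univ}, are to our knowledge
new, and they adapt three classical devices. The first is induction of an action from a discrete
subgroup. The second is the construction of cocycles over the odometer with prescribed values on
towers, as in \cite{gs}. No amenability assumption appears because only category, not measure, is
involved, a phenomenon known from \cite{sww}; we make no claim of ergodicity. The third is the
destruction of first integrals by a densely branched orbit space, which goes back to
Wa\.zewski and to Haefliger and Reeb \cite{hr}.

\appendix
\section{Proof of lemma \ref{enl}}\label{app}
Call $\sigma\in\Sigma$ \tsf{separated} if it can be separated by open sets from every other point.
Cover $\Sigma$ by countably many Hausdorff open sets $W$. If $\sigma$ cannot be separated from a
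different point of $W$, it lies in the nowhere dense set $\overline W\setminus W$. So the separated
points are dense. They are preserved by all homeomorphisms of $\Sigma$, in particular by the flows
of $X_{\sor^*f}$ and $X_{\tar^*f}$. Hence they form a union of source fibres, and also a union of
target fibres.

Choose a separated point $\sigma$ in the nonempty open set $V\cap\sor^{-1}(\sor(V'))$, and
$\sigma'\in V'$ with the same source. Write
$$
\sigma'=b^1_{f_m}\cdots b^1_{f_1}(\sigma),\qquad f_i\in C_c^\infty(Q).
$$
The corresponding broken trajectory lies in the source fibre of $\sigma$. Its image under $\tar$ is
a compact set $C=C_1\cup\dots\cup C_m$, and \emph{all points of $\tar^{-1}(C)$ are separated}. Each
$C_i$ is a piece of a trajectory of $-X_{f_i}$, so $f_i$ takes a constant value $e_i$ on it.

Fix a complete Riemannian metric on $Q$. Let $C_\delta$ be the open $\delta$-neighbourhood of $C$,
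for $0<\delta\le1$, and let $K$ be the closed $1$-neighbourhood of $C$, a compact set. Choose
$\chi_{i,\delta}:Q\to[0,1]$, equal to $1$ near $C_i$ and supported in the $\delta$-neighbourhood of
$C_i$, with $|\dd\chi_{i,\delta}|\le3/\delta$. Set
$$
k_{i,\delta}=\chi_{i,\delta}\,(f_i-e_i),\qquad g_\delta=b^1_{k_{m,\delta}}\cdots b^1_{k_{1,\delta}} .
$$
Since $\dd k_{i,\delta}=\dd f_i$ near $C_i$, we have $g_\delta(\sigma)=\sigma'$. The map $g_\delta$ is
the identity outside $\tar^{-1}(C_\delta)$, and so it preserves this set. Since $f_i-e_i=O(\delta)$ on
the support of $\chi_{i,\delta}$, the 1-forms $\dd k_{i,\delta}$ are \emph{bounded uniformly in}
$\delta$.

We claim that there is a compact set $E\subset\Sigma$, independent of $\delta$, with
\begin{equation}\label{E}
(U\cup g_\delta^{-1}U)\cap\tar^{-1}(C_\delta)\subset E .
\end{equation}
Let $N$ be a finite union of compact coordinate balls whose interiors cover the units over $K$. For
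$k=k_{i,\delta}$ the vector fields $X_{\tar^*k}$ are uniformly bounded on these balls. So there is an
integer $\nu$, independent of $i$ and $\delta$, such that $b_k^{-1/\nu}(1_x)\in N$ for all $x\in K$. By
right invariance,
$$
b_k^{-1/\nu}(\lambda)=b_k^{-1/\nu}(1_{\tar(\lambda)})\cdot\lambda\in N\cdot\lambda,
\qquad\lambda\in\tar^{-1}(K).
$$
These flows preserve $\tar^{-1}(K)$, so iteration gives $g_\delta^{-1}(\lambda)\in N^{m\nu}\cdot\lambda$.
Let $E_0$ be a compact set containing $U\cap\tar^{-1}(K)$. Products of compact subsets of $\Sigma$ are
compact, because the composable pairs form a closed subset of $\Sigma\times\Sigma$. Hence
$E=E_0\cup N^{m\nu}\cdot E_0$ satisfies (\ref{E}).

In particular $U\cup g_\delta^{-1}U\subset U\cup E$, so it only remains to show that
$U\cup g_\delta^{-1}U$ is Hausdorff for some $\delta$. If not, then for every $\delta$ it contains distinct
points $\lambda_\delta,\lambda'_\delta$ which cannot be separated. They have the same target, as $Q$ is
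Hausdorff. This target lies in $C_\delta$, for otherwise both points would lie in the Hausdorff open set
$U$. By (\ref{E}), along a sequence $\delta\to0$ the points converge to some $\lambda,\lambda'\in E$, with
$\tar(\lambda)\in C$. If $\lambda=\lambda'$, then $\lambda_\delta$ and $\lambda'_\delta$ eventually lie in one
Hausdorff chart. If $\lambda\neq\lambda'$, they eventually lie in disjoint open sets, since $\lambda$ is
separated. Both cases are contradictions. \qed

\section{Notations and conventions}
Manifolds are smooth, second countable and without boundary. They are Hausdorff, with two exceptions: the
space of arrows of a Lie groupoid, whose base and source fibres are Hausdorff, and the total space of a
symplectic realization, as specified in \S\ref{quo}. A compact subset of such a space is one with the
finite subcover property; it need not be closed. The opposite of a Poisson manifold $P$ is $\overline P$.
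We write $X_f=\{f,\cdot\}=\pi^\sharp\dd f$, so that $[X_f,X_g]=X_{\{f,g\}}$, and the bracket of 1-forms
satisfies $[\dd f,\dd g]=\dd\{f,g\}$. The unit of a groupoid at $x$ is $1_x$. When a given Poisson manifold
is said to be a quotient, its bracket is required to be the one induced by lemma \ref{inv}.

\begin{thebibliography}{99}
\bibitem{al1} D. \'Alvarez, \emph{Integrability of quotients in Poisson and Dirac geometry},
arXiv:1910.06164.
\bibitem{al2} D. \'Alvarez, \emph{Complete Lie algebroid actions and the integrability of Lie
algebroids}, arXiv:2011.11823.
\bibitem{cafe} A. S. Cattaneo and G. Felder, \emph{Poisson sigma models and symplectic groupoids}, in:
Quantization of singular symplectic quotients, Progr. Math. 198, Birkh\"auser (2001), 61--93.
\bibitem{cdw} A. Coste, P. Dazord and A. Weinstein, \emph{Groupo\"{\i}des symplectiques}, Publ. D\'ep.
Math. Lyon 2/A (1987), 1--62.
\bibitem{cf1} M. Crainic and R. L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. 157
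(2003), 575--620.
\bibitem{cf2} M. Crainic and R. L. Fernandes, \emph{Integrability of Poisson brackets}, J. Differential
Geom. 66 (2004), 71--137.
\bibitem{cm} M. Crainic and I. M\u{a}rcu\c{t}, \emph{On the existence of symplectic realizations},
J. Symplectic Geom. 9 (2011), 435--444.
\bibitem{hl} M. del Hoyo and D. L\'opez Garcia, \emph{On Hausdorff integrations of Lie algebroids},
arXiv:2003.14364.
\bibitem{ep} D. B. A. Epstein, \emph{Almost all subgroups of a Lie group are free}, J. Algebra 19 (1971),
261--262.
\bibitem{fi} R. L. Fernandes and D. Iglesias Ponte, \emph{Integrability of Poisson-Lie group actions},
arXiv:0902.3558.
\bibitem{for} R. L. Fernandes, J.-P. Ortega and T. S. Ratiu, \emph{The momentum map in Poisson geometry},
Amer. J. Math. 131 (2009), 1261--1310.
\bibitem{gs} V. Ya. Golodets and S. D. Sinelshchikov, \emph{Locally compact groups appearing as ranges of
cocycles of ergodic $\mathbb Z$-actions}, Ergodic Theory Dynam. Systems 5 (1985), 47--57.
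\bibitem{hr} A. Haefliger and G. Reeb, \emph{Vari\'et\'es (non s\'epar\'ees) \`a une dimension et
structures feuillet\'ees du plan}, Enseign. Math. 3 (1957), 107--125.
\bibitem{ka} M. V. Karasev, \emph{Analogues of the objects of Lie group theory for nonlinear Poisson
brackets}, Math. USSR Izv. 28 (1987), 497--527.
\bibitem{lu} J.-H. Lu, \emph{Multiplicative and affine Poisson structures on Lie groups}, Ph.D. thesis,
University of California, Berkeley (1990).
\bibitem{sts} M. A. Semenov-Tian-Shansky, \emph{Dressing transformations and Poisson group actions},
Publ. Res. Inst. Math. Sci. 21 (1985), 1237--1260.
\bibitem{st1} L. Stefanini, \emph{Integrability and reduction of Poisson group actions}, arXiv:0710.5753.
\bibitem{st2} L. Stefanini, \emph{On morphic actions and integrability of LA-groupoids}, arXiv:0902.2228.
\bibitem{sww} D. Sullivan, B. Weiss and J. D. M. Wright, \emph{Generic dynamics and monotone complete
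$C^*$-algebras}, Trans. Amer. Math. Soc. 295 (1986), 795--809.
\bibitem{w1} A. Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. 18
(1983), 523--557.
\bibitem{w2} A. Weinstein, \emph{Symplectic groupoids and Poisson manifolds}, Bull. Amer. Math. Soc. 16
(1987), 101--104.
\end{thebibliography}

\end{document}
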